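\documentclass{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Rob}{\mathcal{R}}
\newcommand{\Rint}{\mathcal{R}^{\mathrm{int}}}
\newcommand{\Rbd}{\mathcal{R}^{\mathrm{bd}}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\OEE}{\mathcal{O}_{\mathcal{E}}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Mc}{\mathcal{M}}
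\newcommand{\dR}{\mathrm{dR}}
\newcommand{\HK}{\mathrm{HK}}
\newcommand{\un}{\mathrm{un}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\VB}{\mathrm{VB}}
\newcommand{\Ft}{\mathrm{Ft}}
\DeclareMathOperator{\GSpec}{GSpec}

\title{Bounded sections and the $p$-adic monodromy theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ansch\"utz, Bosco, Le Bras, Rodr\'iguez Camargo and Scholze which describes perfect complexes on the Hyodo--Kato stack of $\C_p$ in terms of $(\varphi,N)$-modules. The new ingredient is a direct construction, by lattice reduction and compactness, of a section of a Frobenius module over the Robba ring whose growth is bounded in terms of the slope. It replaces the slope filtration theorem and the classification of vector bundles on the Fargues--Fontaine curve. The proof also avoids Christol--Mebkhout theory, fields of norms and six functors.
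\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$.

\subsection{Hyodo--Kato stacks and $p$-adic monodromy}

The Hyodo--Kato stack $X^\HK$ of a space $X$ is the analytic de Rham stack of its Fargues--Fontaine curve \cite{ABLRS}. For a pseudo-uniformizer $\varpi\in\Q_p$, the multivalued function $\log[\varpi^\flat]$ defines a morphism
\[
\Psi\colon \C_p^\HK\to \Ft:=B_{\overline{\F}_p^\HK}\mathbb{V}(-1)
\]
to a gerbe whose vector bundles are the $(\varphi,N)$-modules over $\Q_p^\un$. Our aim is a simpler proof of \cite[Theorem 7.1.1]{ABLRS}, which reads as follows.

\begin{theorem}[Section \ref{s:monodromy}]\label{main}
The functor $\Psi^*\colon\Perf(\Ft)\to\Perf(\C_p^\HK)$ is a $t$-exact equivalence. For every extension $L$ of $\Q_p$ in $\overline{\Q}_p$, it identifies $(\varphi,N,\Gal_L)$-modules over $\Q_p^\un$ with vector bundles on $L^\HK$.
\end{theorem}

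This is a geometric form of the local monodromy theorem for $p$-adic differential equations. Each earlier proof known to us rests on a substantial structure theory. Andr\'e \cite{And02} and Mebkhout \cite{Meb02} use the theory of Christol and Mebkhout. Kedlaya \cite{Ked04} combines Tsuzuki's unit-root case \cite{Tsu98} with the slope filtration theorem. Even the streamlined proof of the latter in \cite{Ked08} first classifies Frobenius modules over a much larger ring and then descends.

In \cite{ABLRS}, essential surjectivity is deduced from the classification of vector bundles on the Fargues--Fontaine curve \cite{FF18} and from fields of norms of $p$-adic Lie extensions, by way of an auxiliary theorem over $\breve{\Q}_p$. Full faithfulness is deduced from the cohomological smoothness of the de Rham stack of a perfectoid disc, duality for nuclear modules, and an estimate for series in two variables.

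\subsection{Bounded sections}

We replace the structure theory by one existence statement. Let $M\neq0$ be a $\varphi$-module of slope $\mu$ over the Robba ring, with finite residue field and with $\varphi(x)=x^p$. Choose a norm on $M$ along a circle close to the boundary. Transport it by $\varphi^j$ and multiply by $|p|^{j\mu}$. This gives norms $\|\cdot\|_j$ along circles which tend to the boundary.

\begin{theorem}[Theorem \ref{bounded}]\label{intro-bounded}
There is a nonzero $m\in M$ with $\limsup_j\|m\|_j<\infty$.
\end{theorem}

The proof is elementary. Euclid's algorithm gives a polynomial section which is, up to a constant, no larger on the $k$-th circle than on the first. Either its norms stay under control in between, or they peak far from the $k$-th circle. In the second case we move the peak to the first circle by undoing Frobenius. Then we let $k\to\infty$ and extract a limit.

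If $M$ is simple, its bounded sections generate it, and Cramer's rule shows that $M$ is pure (Corollary \ref{pure}). This is the part of the slope filtration theorem that we need. It shows that a twist of a simple vector bundle has an almost Frobenius-invariant basis over a finite extension, and a short iteration then makes the bundle constant. This gives essential surjectivity in Theorem \ref{main}. Full faithfulness reduces to the fact that the de Rham cohomology of an annulus has the basis $1$, $dx/x$.

\begin{remark}
We have not found this construction of bounded sections in the literature, but its tools are familiar. Lemma \ref{minkowski} is an analogue of the Hermite--Minkowski bound, and is related to the matrix approximations of \cite[\S 6]{Ked04}. The growth condition is a form of Dwork's logarithmic growth \cite{Dwo73}, and Frobenius is undone by Dwork's operator $\psi$. Recentering at a maximum recalls Zalcman's rescaling lemma \cite{Zal75}. Faltings' work on Mumford curves \cite{Fal83} suggested looking for Frobenius-compatible norms.

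Proposition \ref{constant} is a version of Tsuzuki's theorem. Its proof is a variant of the known normal form arguments, cf.\ \cite{Tsu98}, \cite{Chr01}, \cite{Ked10}. Section \ref{s:stacks} and the appendix reprove, in the special cases we need, ideas from \cite{RC24} and \cite{ABLRS}.
\end{remark}

\subsection{Plan of the paper}
Section \ref{s:robba} is the heart of the proof and involves only Laurent series. Section \ref{s:stacks} expresses perfect complexes on Hyodo--Kato stacks in these terms. Theorem \ref{main} is proved in Section \ref{s:monodromy}. Appendix \ref{appendix} derives from the definitions the formal properties of de Rham stacks that we use.

\subsection{Conventions and notations}
We normalize $|p|=p^{-1}$. The norm of a vector or matrix is the maximum of the norms of its entries. Intervals have rational endpoints. An isocrystal is a finite-dimensional vector space with a bijective Frobenius-semilinear endomorphism.

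From \cite{ABLRS} we take the definitions. All Gelfand rings are separable and quasi-finite dimensional, and all stacks are defined on such rings. As for any analytic stacks \cite{CS24}, descendable ring maps are covers and $\mathrm{D}(-)$ satisfies descent. We write $\Perf(Z)$ for the dualizable objects of $\mathrm{D}(Z)$, which is one of the equivalent descriptions of perfect complexes used in \cite{ABLRS}, and $\VB(Z)$ for the vector bundles. The standard results that we import are stated where they are used.

\section{Frobenius modules over the Robba ring}\label{s:robba}

In this section we construct bounded sections, deduce that simple modules are pure, and prove a criterion for a module to be constant.

\subsection{The Robba ring}

Let $\F$ be a finite field of characteristic $p$. Put $W=W(\F)$ and $K=W[1/p]$, with Frobenius $\sigma$. For a series $f=\sum_{i\in\Z}a_ix^i$ over $K$ and $s\geq0$, put
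\[
|f|_s=\sup_i|a_i|p^{-is},\qquad \varphi(f)=\sum_i\sigma(a_i)x^{pi},\qquad \theta f=\sum_i ia_ix^i.
\]
The function $\log|f|_s$ is convex in $s$. We have $|\varphi f|_s=|f|_{ps}$, $|\theta f|_s\leq|f|_s$ and $\theta\varphi=p\varphi\theta$.

For an interval $I\subset(0,\infty)$, let $\Rob_I$ be the ring of series converging on the annulus $v_p(x)\in I$. On it, $|\cdot|_s$ is a multiplicative norm for $s\in I$. The Robba ring is $\Rob=\bigcup_r\Rob_{(0,r]}$. Its elements satisfy $|f|_0=\lim_{s\to0}|f|_s\in[0,\infty]$. The conditions $|f|_0\leq1$ and $|f|_0<\infty$ define subrings $\Rint$ and $\Rbd$.

We use the following classical facts, which go back to Lazard; see \cite[\S1.1]{Ked08} and \cite[\S3.4]{Ked05}.
\begin{itemize}
\item $\Rint$ is a discrete valuation ring with fraction field $\Rbd$, and $\Rob^\times=\Rbd\setminus\{0\}$.
\item A saturated submodule of a finite free $\Rob$-module is free, with free quotient.
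\item Every vector bundle on the annulus $v_p(x)\in(0,r]$ is free.
\end{itemize}

\begin{definition}
A \emph{$\varphi$-module} is a finite free $\Rob$-module $M$ with a semilinear map $\varphi$ taking bases to bases. A \emph{$(\varphi,\theta)$-module} also has a connection $\theta$, that is, an additive map satisfying the Leibniz rule, with $\theta\varphi=p\varphi\theta$.
\end{definition}

We write bases as rows, and put $\varphi(e)=e\Phi$ and $\theta(e)=e\Theta$. Then
\begin{equation}\label{commute}
\Phi^{-1}\theta(\Phi)+\Phi^{-1}\Theta\Phi=p\varphi(\Theta).
\end{equation}
We say that $M$ is \emph{defined on $(0,r]$} if it is given with a basis for which $\Phi\in\GL_n(\Rob_{(0,r/p]})$ and $\Theta\in\mathrm{M}_n(\Rob_{(0,r]})$. One can then speak of its sections on any subinterval of $(0,r]$.

The \emph{degree} $d$ is defined by $|\det\Phi|_0=|p|^d$. It does not depend on $e$. If $M$ has rank $n>0$, its \emph{slope} is $\mu=d/n$. We call $M$ \emph{\'etale} if $\Phi\in\GL_n(\Rint)$ in some basis, and \emph{constant} if it is $D\otimes_K\Rob$ for an isocrystal $D$. A nonzero module is \emph{simple} if it has no proper nonzero saturated submodule stable under the given operators. A stable saturated submodule and its quotient are again modules of the same kind, because the diagonal blocks of an invertible block triangular matrix are invertible. So every module is an iterated extension of simple ones.

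\subsection{Short vectors}

\begin{lemma}\label{minkowski}
Let $B\in\GL_n(\Rob_{[s,s]})$. There is $y\in K[x]^n$ with $y(0)\neq0$ and
\[
|By|_s\leq|\det B|_s^{1/n}\,|y(0)|.
\]
\end{lemma}

\begin{proof}
Let $K'/K$ be a finite extension containing an element $c$ of absolute value $p^{-s}$. Let $\pi$ be a uniformizer of $K'$, let $\F'$ be its residue field, and put $z=x/c$. Series over $K'$ on the circle with $|f|_s\leq1$ reduce modulo $\pi$ to $\F'[z^{\pm1}]$.

Among all $U\in\GL_n(K'[z])$ with $|BU|_s\leq1$, choose one with $|\det BU|_s$ maximal. This is possible because the valuation is discrete. We claim that $|\det BU|_s=1$. If not, the reduction of $BU$ kills a nonzero vector of $\F'[z]^n$. By Euclid's algorithm it then kills the first column of a product of elementary matrices over $\F'[z]$. Lift these matrices to $\Oc_{K'}[z]$, multiply $U$ on the right by their product, and divide the first column by $\pi$. The result contradicts maximality.

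The determinant of $U$ is a constant, so $|\det U(0)|=|\det B|_s^{-1}$. Some column $y$ of $U$ therefore has $|y(0)|\geq|\det B|_s^{-1/n}$, while $|By|_s\leq1$. This solves the problem over $K'$.

Write $y=\sum b_\nu y_\nu$, where $(b_\nu)$ is an orthogonal $K$-basis of $K'$ and $y_\nu\in K[x]^n$. Then $|b_\nu||By_\nu|_s\leq|By|_s$ for all $\nu$, and $|b_\nu||y_\nu(0)|=|y(0)|$ for some $\nu$. This $y_\nu$ is the required vector.
\end{proof}

\subsection{Existence of bounded sections}

Let $M$ be a $\varphi$-module of rank $n>0$ and slope $\mu$. Fix a basis $e$ and a rational $s_0>0$ with $\Phi\in\GL_n(\Rob_{(0,s_0]})$. Put
\[
s_j=s_0/p^j,\qquad \Phi_j=\Phi\,\varphi(\Phi)\cdots\varphi^{j-1}(\Phi).
\]
Then $\varphi^j(e)=e\Phi_j$ is a basis on $(0,s_j]$. For a column $z$ converging on the circle $s_j$, define
\[
\|\varphi^j(e)z\|_j=|p|^{j\mu}|z|_{s_j}.
\]
Thus $\|\varphi(m)\|_{j+1}=|p|^\mu\|m\|_j$.

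We write $X\ll Y$ if $X\leq cY$ for a constant $c$ depending only on $\Phi$ and $s_0$, and $X\asymp Y$ if $X\ll Y\ll X$. A subscript indicates a further dependence of the constant.

Since $\det\Phi$ is a unit, $\log|\det\Phi|_s$ is both convex and concave. So $|\det\Phi|_s=|p|^{n\mu+as}$ for some $a$. As $s_1+\dots+s_j\leq s_0$, we get
\begin{equation}\label{det}
|\det\Phi_j|_{s_j}=\prod_{i=1}^j|\det\Phi|_{s_i}\asymp|p|^{jn\mu}.
\end{equation}
Let $M_0$ denote the $\Rob_{(0,s_0]}$-span of $e$.

\begin{lemma}\label{norms}\
\begin{enumerate}
\item For each $k\geq1$ there is a nonzero $m\in M_0$ with $\|m\|_0\ll\|m\|_1$ and $\|m\|_k\ll\|m\|_1$.
\item For each $l\geq1$ there is $\lambda\in(0,1)$ such that, for all $m\in M_0$ and $j\geq1$,
\[
\|m\|_j\ll_l\|m\|_{j-1}^{\lambda}\|m\|_{j+l}^{1-\lambda}.
\]
\item For each $h\geq0$, every $m\in M_0$ can be written as $\sum_{0\leq i<p^h}x^i\varphi^h(m_i)$ with $m_i\in M_0$, and
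\[
\|m\|_{j+h}\asymp|p|^{h\mu}\max_i\|m_i\|_j\qquad\text{for all }j\geq0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply Lemma \ref{minkowski} to $B=\Phi_k^{-1}$ and $s=s_k$, and put $m=ey$. By \eqref{det} we have $\|m\|_k\ll|y(0)|$. As $y$ is a polynomial,
\[
|y(0)|\leq|y|_{s_0}=\|m\|_0\leq|y|_{s_1}\ll\|m\|_1.
\]

(2) Write $m=\varphi^{j-1}(e)z$. We have $\varphi^{j-1+i}(e)=\varphi^{j-1}(e)\varphi^{j-1}(\Phi_i)$, and $\varphi^{j-1}(\Phi_i^{\pm1})$ has norm $|\Phi_i^{\pm1}|_{s_i}$ at $s_{j-1+i}$. Hence
\[
\|m\|_{j-1+i}\asymp_i|p|^{(j-1)\mu}|z|_{s_{j-1+i}}.
\]
Now $s_j=\lambda s_{j-1}+(1-\lambda)s_{j+l}$ with $\lambda\in(0,1)$ depending only on $l$. The claim follows from the convexity of $\log|z|_s$.

(3) Write $m=\varphi^h(e)z$. Sorting exponents modulo $p^h$ gives $z=\sum_{0\leq i<p^h} x^i\varphi^h(z_i)$ with $z_i\in\Rob_{(0,s_0]}^n$. Put $m_i=ez_i$. In the basis $\varphi^{j+h}(e)$, the coordinates of $x^i\varphi^h(m_i)$ involve only exponents congruent to $i$ modulo $p^h$. Therefore
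\[
\|m\|_{j+h}=|p|^{h\mu}\max_i|x^i|_{s_{j+h}}\|m_i\|_j.
\]
Finally $p^{-s_0}\leq|x^i|_{s_{j+h}}\leq1$.
\end{proof}

For $m\in M$, the number $\|m\|_j$ is defined for all large $j$. Put $\|m\|_\infty=\limsup_j\|m\|_j$.

\begin{theorem}\label{bounded}
There is a nonzero $m\in M$ with $\|m\|_\infty<\infty$.
\end{theorem}

\begin{proof}
We first show that there is a constant $c$ such that, for arbitrarily large $l$, some nonzero $m\in M_0$ satisfies
\begin{equation}\label{approx}
\|m\|_u\leq c\,\|m\|_1\qquad\text{for }0\leq u\leq l.
\end{equation}
For each $k$, take $m$ as in Lemma \ref{norms}(1). Let $j=j(k)$ maximize $\|m\|_j$ over $1\leq j\leq k$. Since $\|m\|_0\ll\|m\|_1$, we have
\begin{equation}\label{peak}
\|m\|_u\ll\|m\|_j\qquad\text{for }0\leq u\leq k.
\end{equation}

Suppose that $k-j(k)$ is bounded by some $b$. Lemma \ref{norms}(2) with $l=k-j$, together with $\|m\|_{j-1}\ll\|m\|_j$, gives $\|m\|_j\ll_b\|m\|_k$. (This is trivial if $j=k$.) Since $\|m\|_k\ll\|m\|_1$, we obtain \eqref{approx} with $l=k$.

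Suppose instead that $k-j(k)$ is unbounded. Apply Lemma \ref{norms}(3) with $h=j-1$, and choose $i$ with $\|m_i\|_1$ maximal. For $0\leq u\leq k-h$, the bound \eqref{peak} gives
\[
\|m_i\|_u\ll|p|^{-h\mu}\|m\|_{u+h}\ll|p|^{-h\mu}\|m\|_{1+h}\ll\|m_i\|_1.
\]
So $m_i$ satisfies \eqref{approx} with $l=k-h$. This proves the claim.

Scale the sections in \eqref{approx} so that $p^{-1}\leq\|m\|_1\leq1$, and write them as $ey^{(l)}$. For each fixed $u\geq0$, the norms $|y^{(l)}|_{s_u}$ with $l\geq u$ are bounded. Since $K$ is locally compact, we may pass to a subsequence along which every Laurent coefficient converges. For $u\geq1$, the bounds at $s_{u-1}$ and $s_{u+1}$ make the tails of these series uniformly small at $s_u$. So the subsequence converges for $|\cdot|_{s_u}$, for all $u\geq1$. The limit $m$ is a section on $(0,s_1]$ with $\|m\|_1\geq p^{-1}$ and $\|m\|_u\leq c$ for all $u\geq1$.
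\end{proof}

\subsection{Purity of simple modules}

\begin{corollary}\label{pure}
Let $M$ be a simple $\varphi$-module or a simple $(\varphi,\theta)$-module. There is a nonzero isocrystal $D$ over $K$ such that $M\otimes_KD$ is \'etale.
\end{corollary}

\begin{proof}
Let $M^b=\{m\in M:\|m\|_\infty<\infty\}$. It is stable under $\varphi$, because $\|\varphi m\|_\infty=|p|^\mu\|m\|_\infty$. If there is a connection, take $s_0$ so small that $\Theta$ converges on $(0,s_0]$. Then
\[
\theta(\varphi^j(e)z)=\varphi^j(e)\bigl(\theta z+p^j\varphi^j(\Theta)z\bigr),\qquad |p^j\varphi^j(\Theta)|_{s_j}=|p|^j|\Theta|_{s_0},
\]
so $M^b$ is stable under $\theta$. It is nonzero by Theorem \ref{bounded}. By simplicity, the saturation of $\Rob M^b$ is $M$. Thus $M^b$ contains $n$ elements $v_1,\dots,v_n$ which are linearly independent over $\Rob$.

For any $m_1,\dots,m_n\in M^b$, computing the determinant in the basis $\varphi^j(e)$ and using \eqref{det} gives
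\begin{equation}\label{hadamard}
|{\det}_e(m_1,\dots,m_n)|_0\ll\|m_1\|_\infty\cdots\|m_n\|_\infty.
\end{equation}
In particular $\det_e(v_1,\dots,v_n)$ is a nonzero element of $\Rbd$, hence a unit. So $v=(v_1,\dots,v_n)$ is a basis of $M$. By Cramer's rule and \eqref{hadamard}, there is $c$ such that the coordinates in this basis of any $m\in M^b$ have $|\cdot|_0\leq c\|m\|_\infty$. Taking $m=\varphi^h(v_i)$, we see that the matrix of $\varphi^h$ has $|\cdot|_0=O(|p|^{h\mu})$ as $h\to\infty$.

Let $D$ have basis $f_1,\dots,f_n$, with $\varphi f_i=f_{i+1}$ for $i<n$ and $\varphi f_n=p^{-n\mu}f_1$. In the basis $(v_i\otimes f_j)$ of $M\otimes D$, the matrices of all $\varphi^h$ are uniformly bounded. The $\Rint$-span of all $\varphi^h(v_i\otimes f_j)$, $h\geq0$, is therefore a $\varphi$-stable lattice in the $\Rbd$-span of that basis. On this lattice the matrix of $\varphi$ is integral. Its determinant is a unit, because $M\otimes D$ has degree zero.
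\end{proof}

\subsection{A criterion for constancy}

\begin{proposition}\label{constant}
Let $M$ be a $(\varphi,\theta)$-module defined on $(0,ps]$. Suppose that it has a basis $e$ on $[s,ps]$ such that, on the circle $s$, we have $\varphi(e)=e\Phi$ with $|\Phi-1|_s\leq|p|^2$. Then $M$ is constant.
\end{proposition}

\begin{proof}
Call a series \emph{reduced} if it involves only $1$ and the monomials $x^{-i}$ with $i>0$ prime to $p$.

\emph{Step 1: we may assume that $\Phi$ is reduced.} Every $f\in\Rob_{[s,s]}$ can be written as
\[
f=g+u-\varphi(u),\qquad g\text{ reduced},\quad u\in\Rob_{[s,ps]},\quad |g|_s,\,|u|_s,\,|u|_{ps}\leq|f|_s.
\]
It suffices to check this for monomials. If $f$ has positive degree, take $g=0$ and $u=\sum_{i\geq0}\varphi^i(f)$. Otherwise $f=\varphi^l(g)$ for a reduced monomial $g$, and we take $u=-\sum_{0\leq i<l}\varphi^i(g)$.

Suppose $\Phi=1+g_0+f$, with $g_0$ reduced and $|g_0|_s,|f|_s\leq|p|^2$. Decompose the matrix $f$ as above. In the basis $e(1+u)$ the Frobenius matrix is
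\[
(1+u)^{-1}\Phi\,(1+\varphi u)=1+(g_0+g)+f',\qquad|f'|_s\leq|p|^2|f|_s.
\]
Iterating and passing to the limit makes $\Phi$ reduced, still with $|\Phi-1|_s\leq|p|^2$.

\emph{Step 2: integrality.} As $\Phi$ has no positive powers of $x$, it converges on $(0,s]$, and $|\Phi-1|_r\leq|p|^2$ for all $r\leq s$. The formula $e=\varphi(e)\Phi^{-1}$ then extends $e$ to a basis on $(0,ps]$. By \eqref{commute},
\[
|\Theta|_r\leq\max(|p|^2,|p||\Theta|_{pr})\qquad\text{for }0<r\leq s,
\]
so $|\Theta|_0\leq|p|^2$. Thus $\Phi-1$ and $\Theta$ have entries in $p^2\OEE$, where $\OEE\supset\Rint$ is the $p$-adic completion of $W[[x]][1/x]$.

\emph{Step 3: extension over the disc.} For $r>0$, let $S_r=\{f\in\OEE:|f|_r\leq1\}$. This is a $p$-adically closed subring, and it contains the entries of $\Theta$ if $r$ is small. We claim that if $\Theta$ has entries in $S_r$, then $\Phi$ has entries in $S_r$ and $\Theta$ has entries in $S_{2pr/3}$.

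Let $\Pi$ be the projection onto the monomials $x^{-i}$ with $i>0$ prime to $p$. Then $\Pi\varphi=0$, and the operator $\theta^{-1}\Pi$ preserves $\OEE$ and $S_r$. Let $\Phi_c$ be the constant term of $\Phi$. Applying $\Pi$ to \eqref{commute} shows that $\Phi$ is a fixed point of
\[
X\longmapsto\Phi_c+\theta^{-1}\Pi\bigl((1-X^{-1})\theta(X)-X^{-1}\Theta X\bigr).
\]
This map is a $p$-adic contraction of $1+p\mathrm{M}_n(\OEE)$, because $1-X^{-1}$, $\theta(X)$ and $\Theta$ are divisible by $p$. It preserves the nonempty closed subset of matrices with entries in $S_r$, as $X^{-1}=\sum_i(1-X)^i$. Hence $\Phi$ and $\Phi^{-1}$ have entries in $S_r$. Now \eqref{commute} gives $|\Theta|_{pr}\leq p$. Since $|\Theta|_0\leq p^{-2}$, convexity gives $|\Theta|_{2pr/3}\leq1$. This proves the claim.

As $2p/3>1$, the entries of $\Phi$ lie in $\bigcap_rS_r=W[[x]]$. They are reduced, so they are constants. Then \eqref{commute} reads $\Theta=p\Phi\varphi(\Theta)\Phi^{-1}$, which forces $\Theta=0$.
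\end{proof}

\section{Perfect complexes on Hyodo--Kato stacks}\label{s:stacks}

In this section we describe perfect complexes on the Hyodo--Kato stack of a local field, or of an algebraic extension of one, by modules with connection on annuli.

\subsection{Analytic de Rham stacks}

A Gelfand ring $A$ has a uniform completion $A^u$, a Berkovich spectrum $\Mc(A)$ and an associated arc-stack $\Mc_{\mathrm{arc}}(A)$. The de Rham stack of an arc-stack $X$ over $\Q_p$ is defined by $X^\dR(A)=X(\Mc_{\mathrm{arc}}(A))$. In particular, $(-)^\dR$ commutes with limits. We abbreviate $\Mc_{\mathrm{arc}}(A)^\dR$ to $A^\dR$.

For $r\geq0$, let $G_r=\GSpec\Q_p\langle T\rangle_{\leq r}$ be the overconvergent disc of radius $r$, viewed as an additive group. Then $\Ga=\bigcup_rG_r$, and $\exp$ identifies $G_0$ with the overconvergent neighbourhood $\Gm^\dagger$ of $1$ in $\Gm$. For a compact interval $I$, let $\Rob_I^\dagger$ be the union of the $\Rob_J$ over the neighbourhoods $J$ of $I$.

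The following formal properties are proved in Appendix \ref{appendix}.

\begin{proposition}\label{formal}\
\begin{enumerate}
\item The map $\Gm\to\Gm^\dR$ is a $\Gm^\dagger$-torsor. The preimage of the de Rham stack of the closed annulus $v_p(x)\in I$ is $\GSpec\Rob_I^\dagger$, with coefficients in $\Q_p$.
\item If $X'\to X$ is finite \'etale, so is $X'^\dR\to X^\dR$. If $A\to A'$ is finite \'etale, then $\GSpec A'=\GSpec A\times_{A^\dR}A'^\dR$.
\item The map $X'^\dR\to X^\dR$ is an epimorphism if $X'\to X$ has sections over an open cover of $X$, or if it is a sequential limit of finite \'etale covers.
\item If $A$ is obtained from affinoid algebras by filtered colimits, then $\Perf(\GSpec A)$ is the category of perfect complexes over the underlying ring of $A$.
\end{enumerate}
\end{proposition}

All our cohomology computations come from the Poincar\'e lemma in the following form.

\begin{lemma}\label{poincare}
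Let $G_r$ act on $X=\GSpec A$, and let $P\in\Perf(X/G_r)$. There is a natural fibre sequence
\[
R\Gamma(X/G_r,P)\to R\Gamma(X,P)\to R\Gamma(X,P),
\]
whose second map is the derivative of the action.
\end{lemma}

\begin{proof}
Overconvergent series can be integrated term by term, continuously. Hence
\[
0\to\Q_p\to\Oc(G_r)\xrightarrow{d/dT}\Oc(G_r)\to0
\]
is an exact sequence of representations of $G_r$. The map $\pi\colon X\to X/G_r$ is affine, so $\pi_*$ satisfies base change and the projection formula. The sequence therefore pulls back to a fibre sequence $\Oc\to\pi_*\Oc\to\pi_*\Oc$. Tensor it with $P$ and take global sections.
\end{proof}

\subsection{Towers of annuli}

Call a ring $A$ \emph{annular} if it is a sequential colimit of finite \'etale $\Rob_I^\dagger$-algebras $A_i$. By Proposition \ref{formal}(1) and (2), we have $A^\dR=(\GSpec A)/G_0$. The derivative of this action is the unique extension of $\theta$ to $A$.

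\begin{proposition}\label{annular}
Let $A$ be annular.
\begin{enumerate}
\item $\VB(A^\dR)$ is the category of finite projective $A$-modules with a connection. It is abelian, with kernels and cokernels computed on modules.
\item Every object of $\Perf(A^\dR)$ has a finite filtration by shifted vector bundles which pulls back to the truncation filtration over $A$.
\item The functors $A\mapsto\VB(A^\dR)$ and $A\mapsto\Perf(A^\dR)$ commute with sequential colimits of annular $\Rob_I^\dagger$-algebras.
\end{enumerate}
\end{proposition}

\begin{proof}
A finitely presented $A$-module with a connection is projective. Indeed, it comes from some $A_i$, which is a finite product of Dedekind domains. Its Fitting ideals are stable under $\theta$. As $\theta$ lowers every finite positive order of vanishing, they are locally $0$ or $1$.

(1) An action of $G_0$ on a finite projective module is the Taylor series $\exp(T\theta)$ of its derivative. Conversely, a module with connection is defined over an affinoid algebra. There $\theta$ is a bounded operator, so $\exp(T\theta)$ converges for small $T$ and defines an action. Cokernels of horizontal maps are projective by the first paragraph, hence so are images and kernels.

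(2) Let $P\neq0$ be perfect. By Proposition \ref{formal}(4), the top cohomology $H$ of its pullback to $A$, say in degree $b$, is finitely presented. Top cohomology commutes with base change. So $H$ inherits an action of $G_0$, hence a connection, and is projective. The rings $A\otimes\Oc(G_0^m)$ of the \v{C}ech nerve are concentrated in degree $0$. The truncation maps to $H[-b]$ over these rings are thus compatible with pullback, and they descend to $A^\dR$. Pass to the fibre and repeat.

(3) Full faithfulness follows from Lemma \ref{poincare} applied to $P^\vee\otimes Q$. Vector bundles descend to a finite stage by (1). They generate $\Perf$ as a stable category by (2).
\end{proof}

\subsection{Local fields}\label{ss:local}

For a complete non-archimedean field $F$ of characteristic $p$, let $\Yc_F$ be the arc-stack whose points over a perfectoid $\Q_p$-algebra $B$ are the continuous homomorphisms $F\to B^\flat$. Each $a\in F$ gives a function $[a]$ on $\Yc_F$, whose value is $a^\sharp$. Frobenius acts properly discontinuously. So Proposition \ref{formal}(3) gives
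\[
F^\HK=(\Yc_F/\varphi^\Z)^\dR=\Yc_F^\dR/\varphi^\Z.
\]

Let $E=\F((t))$. A point of $\Yc_E$ is a map $K\to B$ together with a compatible system of $p$-power roots of a topologically nilpotent unit $x=[t]$. Thus the part of $\Yc_E^\dR$ where $v_p(x)\in I$ is $A_{E,I}^\dR$, for the annular ring
\[
A_{E,I}=\bigcup_h\Rob_I^\dagger[x^{1/p^h}].
\]
Frobenius acts by $\sigma$ on $K$ and by $x\mapsto x^p$.

Let $F$ be the completion of a separable algebraic extension of $E$. Then $\Yc_F$ is the limit of the finite \'etale covers $\Yc_{E'}\to\Yc_E$, where $E'$ runs through the finite subextensions. The part of $\Yc_F^\dR$ over $I$ is therefore $A_{F,I}^\dR$ for an annular ring $A_{F,I}$.

If two compact intervals $I,J$ meet, the sequence
\[
0\to\Rob^\dagger_{I\cup J}\to\Rob^\dagger_I\times\Rob^\dagger_J\to\Rob^\dagger_{I\cap J}\to0
\]
is exact, so the two annuli cover their union. Hence $\Yc_F^\dR$ is obtained by gluing the Frobenius translates of $A_{F,[s,ps]}^\dR$ along their ends. For any rational $s>0$, this gives
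\begin{equation}\label{glue}
\Perf(F^\HK)=\mathrm{eq}\bigl(\Perf(A_{F,[s,ps]}^\dR)\rightrightarrows\Perf(A_{F,[s,s]}^\dR)\bigr),
\end{equation}
where the two functors are $P\mapsto P|_s$ and $P\mapsto\varphi^*(P|_{ps})$.

\begin{corollary}\label{continuity}
The category $\VB(F^\HK)$ is the heart of a bounded $t$-structure on $\Perf(F^\HK)$. Moreover, for a sequential limit $\Sigma=\varprojlim\Sigma_i$ of finite sets, formed in stacks,
\[
\VB(F^\HK)=\varinjlim_{E'}\VB(E'^\HK),\qquad \VB(F^\HK\times\Sigma)=\varinjlim_i\VB(F^\HK)^{\Sigma_i}.
\]
\end{corollary}

\begin{proof}
The filtrations of Proposition \ref{annular}(2) are preserved by both functors in \eqref{glue}. There are no negative Ext groups between vector bundles, by Lemma \ref{poincare}. This gives the $t$-structure. The rest follows from Proposition \ref{annular}(3), since equalizers commute with filtered colimits.
\end{proof}

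\subsection{Comparison with $(\varphi,\theta)$-modules}

Using \eqref{glue} with $s$ small, a $(\varphi,\theta)$-module $M$ over $\Rob$ gives a vector bundle $\Vc(M)$ on $E^\HK$. The functor $\Vc$ is exact and compatible with tensor products. We call a bundle \emph{constant} if it comes from an isocrystal over $K$.

\begin{lemma}\label{robba}
Every vector bundle on $E^\HK$ is isomorphic to some $\Vc(M)$. Every quotient of a constant bundle is constant.
\end{lemma}

\begin{proof}
A vector bundle is a module $P$ with connection over $A_{E,[s,ps]}$, together with a horizontal isomorphism $\varphi^*(P|_{ps})\cong P|_s$. These data involve only $x^{1/p^h}$ for some $h$. After applying $\varphi^h$ and replacing $s$ by $s/p^h$, we may assume that $h=0$. The modules $\varphi^{j*}P$, $j\geq0$, then glue to a vector bundle with connection and Frobenius on $(0,ps]$. It is free, so it defines $M$.

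The object $A_{E,I}$ of $\VB(A_{E,I}^\dR)$ is simple, as it has rank one over a domain. Its endomorphism ring is $\ker\theta=K$. So every subobject of $D\otimes_KA_{E,I}$ is $D'\otimes_KA_{E,I}$ for a subspace $D'\subset D$. It is compatible with the gluing exactly when $\varphi(D')=D'$.
\end{proof}

\begin{proposition}\label{simple}
Let $M$ be a simple $(\varphi,\theta)$-module. Then $\Vc(M)$ becomes constant on $E'^\HK$ for some finite separable extension $E'/E$.
\end{proposition}

\begin{proof}
Take $D$ as in Corollary \ref{pure}. Since $M$ is a quotient of $(M\otimes D)\otimes D^\vee$, Lemma \ref{robba} reduces us to proving the same assertion for an \'etale module $M$. Let $e$ be a basis with $\Phi\in\GL_n(\Rint)$. We will produce a basis as in Proposition \ref{constant} over some $E'$.

The substitution $x\mapsto[t]$ gives a Frobenius-equivariant map $\Rint/p^3\to W_3(E)$. By Lang's theorem \cite{Lan56}, the map $U\mapsto U\varphi(U)^{-1}$ is finite \'etale and surjective on the smooth connected $\F_p$-group $\GL_n(W_3)$. So there are a finite separable extension $E'=\F'((t'))$ and $\bar U\in\GL_n(W_3(E'))$ with $\Phi\varphi(\bar U)=\bar U$.

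From now on, let $A_{E',I}$ and $|\cdot|_s$ refer to the coordinate $x'=[t']$. By Lemma \ref{robba}, the pullback of $\Vc(M)$ to $E'^\HK$ is $\Vc(M')$, for a module $M'$ over the Robba ring in $x'$.

Let $B_I$ be the uniform completion of $A_{E',I}$, and let $F$ be the completed perfection of $E'$. The ring $W(\Oc_F)$ is the $(p,x')$-adic completion of $W(\F')[x'^{1/p^\infty}]$, so it maps to the unit ball of $B_I$. In particular, the elements $[t^{1/p^h}]$ define a map $A_{E,\epsilon I}\to B_I$, where $\epsilon$ is the ramification index of $E'/E$. The natural map $\GSpec B_I\to\Yc_E^\dR$ factors through both $\GSpec A_{E,\epsilon I}$ and $\GSpec A_{E',I}$. For $I$ close to $0$ we get isomorphisms
\[
M\otimes B_I\cong M'\otimes B_I,
\]
compatible with Frobenius and restriction.

Put $\mathbb{A}=W(\Oc_F)[1/[t]]$, so that $\mathbb{A}/p^3=W_3(F)$. Lift $\bar U$ and $\bar U^{-1}$ to matrices $U$ and $V$ over $\mathbb{A}$. Elements of $\mathbb{A}$ and of $\Rint$ satisfy $\limsup_{s\to0}|f|_s\leq1$. Moreover $\Rint=W[[x]][1/x]+p^3\Rint$, and $W[[x]][1/x]\subset\mathbb{A}$. Therefore
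\[
\limsup_{s\to0}|VU-1|_s\leq|p|^3,\qquad\limsup_{s\to0}|V\Phi\varphi(U)-1|_s\leq|p|^3.
\]
For small $s$ it follows that $eU$ is a basis of $M'\otimes B_{[s,ps]}$, and that its Frobenius matrix satisfies $|U^{-1}\Phi\varphi(U)-1|_s\leq|p|^2$.

These are open conditions on the basis. By density, they hold for some basis of $M'\otimes A_{E',[s,ps]}$. This basis involves only $x'^{1/p^h}$ for some $h$. Its image under $\varphi^h$ is a basis of $M'$ on $[s/p^h,ps/p^h]$ which satisfies the same bound. By Proposition \ref{constant}, $M'$ is constant.
\end{proof}

\section{The $p$-adic monodromy theorem}\label{s:monodromy}

We now recall the morphism $\Psi$ and prove Theorem \ref{main}. By tilting \cite[Theorem 3.7]{Sch12}, $\C_p^\flat$ is the completion of a separable closure of $E_0=\F_p((p^\flat))$. So Section \ref{s:stacks} applies to $\C_p^\HK=(\C_p^\flat)^\HK$. Put $\Yc=\Yc_{\C_p^\flat}$ and $S=\GSpec\Q_p^\un$.

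\subsection{The monodromy functor}

Explicitly, $\Ft=(S\times B\Ga)/\varphi^\Z$, where $\varphi$ acts by Frobenius on $S$ and by multiplication by $p$ on $\Ga$. The inclusion $\overline{\F}_p\subset\C_p^\flat$ gives a map $\Yc^\dR\to S$. Let $\mathbb{D}$ be the open unit disc, and consider the composite
\begin{equation}\label{psi}
\Yc^\dR\xrightarrow{[\varpi^\flat]}\Gm^\dR=\Gm/\Gm^\dagger\to\Gm/(1+\mathbb{D})\to B(1+\mathbb{D})\xrightarrow{\log}B\Ga.
\end{equation}
These two maps define a $\varphi$-equivariant map $\widetilde\Psi\colon\Yc^\dR\to S\times B\Ga$. Its quotient by $\varphi^\Z$ is the morphism $\Psi$ of \cite[\S7.3]{ABLRS}.

If $u\in\C_p^\flat$ satisfies $|u-1|<1$, then $|[u]-1|<1$ on $\Yc$. So the map to $\Gm/(1+\mathbb{D})$ in \eqref{psi} depends only on $\varpi^\flat$ modulo such $1$-units. This shows that $\Psi$ is $\Gal_{\Q_p}$-equivariant. It also allows us to replace $\varpi^\flat$ by an element of $E_0$ of positive valuation.

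\begin{lemma}\label{gerbe}
The category $\VB(\Ft)$ is the category of $(\varphi,N)$-modules over $\Q_p^\un$, and it is the heart of a bounded $t$-structure on $\Perf(\Ft)$. As a stable category, $\Perf(\Ft)$ is generated by isocrystals, that is, by the modules with $N=0$.
\end{lemma}

\begin{proof}
We have $B\Ga=\varinjlim_rBG_r$. A perfect complex on $\Ft$ pulls back on $S$ to a bounded complex of finite-dimensional vector spaces. The rings $\Q_p^\un\otimes\Oc(G_r^m)$ are concentrated in degree $0$, so the truncations descend as in Proposition \ref{annular}(2). This gives the $t$-structure.

A vector bundle is an isocrystal with a compatible action of $\Ga$. The action is $\exp(TN)$ for an endomorphism $N$, and compatibility means $N\varphi=p\varphi N$. The coefficients of the characteristic polynomial of such an $N$ satisfy $c_i=p^i\sigma(c_i)$ for $i\geq1$. So $N$ is nilpotent, and $\exp(TN)$ always converges. The kernels of the powers of $N$ give a filtration whose graded pieces are isocrystals.
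\end{proof}

\subsection{Full faithfulness}

\begin{proposition}\label{ff}
The functor $\Psi^*\colon\Perf(\Ft)\to\Perf(\C_p^\HK)$ is fully faithful.
\end{proposition}

\begin{proof}
By Lemma \ref{gerbe}, it suffices to compare the cohomology of $D=D_1^\vee\otimes D_2$ for isocrystals $D_1,D_2$. On either side, this is the fibre of $\varphi-1$ on the cohomology of the $\varphi^\Z$-cover. There $D$ is a trivial bundle. So we must show that
\[
\widetilde\Psi^*\colon R\Gamma(S\times B\Ga,\Oc)\to R\Gamma(\Yc^\dR,\Oc)
\]
is an isomorphism.

Let $\gamma\in H^1(B\Ga,\Oc)$ be the class of the representation $T\mapsto\left(\begin{smallmatrix}1&T\\0&1\end{smallmatrix}\right)$. It is nonzero on each $BG_r$. By Lemma \ref{poincare}, $H^*(S\times BG_r,\Oc)$ has the $\Q_p^\un$-basis $1,\gamma$. Passing to the limit over $r$, so does $H^*(S\times B\Ga,\Oc)$.

Let $E=\F((t))$ be a finite separable extension of $E_0$ in $\C_p^\flat$. By Lemma \ref{poincare}, the cohomology of $A_{E,I}^\dR$ is computed by $\theta\colon A_{E,I}\to A_{E,I}$. We have $\theta x^i=ix^i$, and an overconvergent series in $x^{1/p^h}$ without constant term can be integrated. So the kernel and the cokernel of $\theta$ are both $K\cdot1$.

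Up to a $1$-unit, $\varpi^\flat=at^b$ with $a\in\F^\times$ and $b>0$. Thus \eqref{psi} is defined on $\Yc_E^\dR$ by the function $[a]x^b$. The pullback of $\gamma$ is the extension with basis $1,\ell$ and $\theta\ell=\pm b$. It is not split, because $b\neq0$ in $K$. So $1,\gamma$ is a $K$-basis of $H^*(A_{E,I}^\dR,\Oc)$ for every $I$.

Now take the colimit over $E$, using Proposition \ref{annular}(3). The cohomology of the part of $\Yc^\dR$ over any compact interval has the $\Q_p^\un$-basis $1,\gamma$. The same then holds for $\Yc^\dR$, by passing to the limit over the intervals.
\end{proof}

\subsection{Essential surjectivity and Galois descent}

\begin{proof}[Proof of Theorem \ref{main}]
The functor $\Psi^*$ preserves vector bundles, so it is $t$-exact. It is fully faithful by Proposition \ref{ff}. Its essential image is therefore closed under shifts and extensions.

By Corollary \ref{continuity} and Lemma \ref{robba}, a vector bundle on $\C_p^\HK$ is the pullback of some $\Vc(M)$ on $E^\HK$, with $E/E_0$ finite. Write $M$ as an iterated extension of simple modules. By Proposition \ref{simple}, each of them gives on $\C_p^\HK$ the pullback of an isocrystal. So every vector bundle on $\C_p^\HK$ is the pullback of a vector bundle on $\Ft$. As the $t$-structure is bounded, $\Psi^*$ is an equivalence.

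Finally, let $L\subset\overline{\Q}_p$ and $\Gamma=\Gal_L$. By Proposition \ref{formal}(2) and (3), $\C_p^\HK\to L^\HK$ is a torsor under $\Gamma$, viewed as the limit in stacks of its finite quotients. The equivariant map $\Psi$ gives functors, cosimplicial in $m$,
\[
\bigl\{(\varphi,N)\text{-modules over }C^{\mathrm{lc}}(\Gamma^m,\Q_p^\un)\bigr\}\longrightarrow\VB(\C_p^\HK\times\Gamma^m).
\]
Here $C^{\mathrm{lc}}$ denotes locally constant functions, and modules are finite projective. Both sides are colimits over the finite quotients of $\Gamma$, the right side by Corollary \ref{continuity}. So these functors are equivalences, by the case $m=0$. Take the limit over $m$. On the right we get $\VB(L^\HK)$. On the left we get $(\varphi,N)$-modules with a smooth semilinear action of $\Gamma$, which are the $(\varphi,N,\Gal_L)$-modules.
\end{proof}

\appendix
\section{Complements on Gelfand rings}\label{appendix}

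We prove Proposition \ref{formal}. No Frobenius structure appears here.

\subsection{Norms and covers}

Let $A$ be a Gelfand ring and put $A_0=\pi_0A(*)$. For $f\in A_0$, let $\|f\|$ be the least $r$ such that the map $\Q_p[T]\to A$ given by $f$ extends to the idempotent $\Q_p[T]$-algebra $\Q_p\langle T\rangle_{\leq r}$. It is finite because $A$ is bounded. Elements $f_i$ with $\|f_i\|\leq r_i$ can be substituted into any overconvergent series on the polydisc of radii $r_i$. Also, the disc $|T|\leq r$ is the preimage under $T\mapsto T^m$ of the disc of radius $r^m$. Hence $\|\cdot\|$ is a power-multiplicative non-archimedean seminorm. By definition, $A^u$ is the corresponding completion of $A_0$. We record four facts.

\smallskip
(a) \emph{We have $\|f\|=\max_{\Mc(A)}|f|$, and $f$ is a unit if it has no zero on $\Mc(A)$.} Both hold in the Banach algebra $A^u$ by \cite[\S\S1.2--1.3]{Ber90}. If $f$ is invertible there, density gives $g\in A_0$ with $\|1-fg\|<1$. The geometric series then inverts $fg$ in $A_0$.

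\smallskip
(b) \emph{Finite \'etale algebras over $A$ and over $A^u$ form equivalent categories.} Let $R\subset A_0$ be the unit ball. By the geometric series, $p$ lies in the Jacobson radical of $R$. A polynomial $T^m(T-1)+a_mT^m+\dots+a_0$ with $a_i\in pR$ has a root in $1+pR$: substitute the $a_i$ into the universal root in $\Z[[a_0,\dots,a_m]]$, which converges on the open unit polydisc. By Gabber's criterion \cite[Tag 09XI]{Sta}, these two properties say that $(R,pR)$ is henselian. For such a $p$-torsion free ring, $R[1/p]$ and $R^\wedge_p[1/p]$ have the same finite \'etale algebras \cite[Proposition 5.4.53]{GR03}.

\smallskip
(c) \emph{If $A\to A_1\to A_2\to\cdots$ are ring maps and each $A\to A_i$ has an $A$-linear retraction, then $A\to\varinjlim A_i$ is descendable.} This is a case of \cite[Proposition 2.7.2]{Man22}. It applies to towers of finite \'etale covers, which are split by normalized traces.

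\smallskip
(d) \emph{Rings with perfectoid uniform completion form a basis of the topology.} By \cite[Lemma 15.3]{Sch17}, a Tate $\Z_p$-algebra has an ind-finite \'etale cover with perfectoid uniform completion. That proof adjoins approximate $p$-th roots of a pseudo-uniformizer and of the power-bounded elements modulo a pseudo-uniformizer. As $A^u$ is separable, countably many covers suffice. Lift them to $A$ by (b) and apply (c).

\subsection{Proof of Proposition \ref{formal}}

(1) By (a), a unit of $A$ lies in an overconvergent closed annulus, or in $\Gm^\dagger$, exactly when its values on $\Mc(A)$ lie in that annulus, or equal $1$. It remains to show that $\Gm\to\Gm^\dR$ is an epimorphism.

By (d), we may start from a unit $f$ of a perfectoid ring $A^u$. Choose $g_i\in A_0$ with $\|f-g_i\|\leq|p|^i$. The rings $A\langle T-g_i\rangle_{\leq|p|^i}$ form a direct system, and each retracts onto $A$. By (c), their colimit $A'$ covers $A$. In its uniform completion we have $T=f$, so that $A'^u=A^u$. By (a), $T$ is a unit of $A'$ which lifts $f$.

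(2) Suppose that $A^u$ is perfectoid. A finite \'etale map to $\Mc_{\mathrm{arc}}(A)$ is given by a finite \'etale $A^u$-algebra, which lifts to $A$ by (b). For any $A$, any finite \'etale $A$-algebra $A'$ and any Gelfand $A$-algebra $C$, (b) also gives $\mathrm{Hom}_A(A',C)=\mathrm{Hom}_A(A',C^u)$. By (d), this proves the second assertion. It also proves the first one after base change to a ring with perfectoid completion. The general case follows by faithfully flat descent along the cover in (d).

(3) Towers of finite \'etale covers are handled by (2) and (c). For open covers, let $f\in A_0$ and $0<r<r'$. The loci $|f|\leq r'$ and $|f|\geq r$ cover $\GSpec A$, because they are pulled back from the cover of a disc by a smaller disc and an annulus. The functions $|f|$ separate the points of the compact space $\Mc(A)$. So every open cover of $\Mc(A)$ is refined by a common refinement of finitely many such covers.

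(4) For affinoid algebras, the statement that dualizable solid modules are perfect is Andreychev's theorem \cite[Theorem 5.50]{And21}. For a filtered colimit $A=\varinjlim A_i$, the compact objects of $\mathrm{D}(A)$ form the colimit of the symmetric monoidal categories of compact objects of the $\mathrm{D}(A_i)$. A dualizable object is compact, so it comes, with its duality data, from some $A_i$. Thus the statement passes to filtered colimits. \qed

\end{document}
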